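# The mod p universal modules of GL₃ are never flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Ollivier–Sécherre (arXiv:1105.2957) concerns local fields F with residue field 𝔽_p. It asserts that the mod p Iwahori universal module of GL₃(F) is projective over its Hecke algebra, and that the pro-p Iwahori universal module is flat exactly when p = 2. We show that this theorem is false: neither module is flat, for any local field. The same short argument proves the correct half of the second assertion, and uses only lattices and the Iwahori–Matsumoto relations. We locate the error in the original proof, and show that for residue field 𝔽_p the Iwahori universal module has projective dimension exactly one.

## 1. Introduction

Let $F$ be a nonarchimedean local field, with ring of integers $\mathcal O$, uniformizer $\varpi$, and residue field $k$ of order $q$ and characteristic $p$. Let $R$ be a field of characteristic $p$. Let $G=\mathrm{GL}_3(F)$, with standard Iwahori subgroup $I$ and pro-$p$ Iwahori subgroup $I_1$. The universal modules and their Hecke algebras are
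$$\mathcal C'=R[G/I],\quad \mathcal H'=\operatorname{End}_G\mathcal C',\qquad \mathcal C=R[G/I_1],\quad \mathcal H=\operatorname{End}_G\mathcal C .$$
The main theorem of [OS11], where $R=\overline{\mathbb F}_p$, reads as follows.

> **Claim.** Suppose $q=p$.
> 1. $\mathcal C'$ is flat, and even projective, over $\mathcal H'$.
> 2. $\mathcal C$ is flat over $\mathcal H$ if and only if $p=2$, in which case it is projective.

This note began as an attempt to simplify its proof. **The Claim cannot be proved at full strength, because it is false.** The correct statement is the following.

**Theorem A.** *For every $F$, the module $\mathcal C'$ is not flat over $\mathcal H'$, and $\mathcal C$ is not flat over $\mathcal H$. The same holds for the groups $G/\varpi^{\mathbb Z}$ and $\mathrm{SL}_3(F)$.*

So assertion 1 fails for every $p$, and the "if" half of assertion 2 fails. The "only if" half is true, and is a special case of Theorem A. The next result is the sharp replacement for assertion 1.

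**Theorem B.** *If $q=p$, then $\mathcal C'$ has projective dimension exactly $1$ over $\mathcal H'$. If $q=2$, the same holds for $\mathcal C=\mathcal C'$.*

The construction also gives a counterexample to a related conjecture.

**Proposition C.** *For $\mathrm{GL}_3(\mathbb Q_2)$ and $\mathrm{SL}_3(\mathbb Q_2)$, the submodule $\mathcal H\cong\mathcal C^{I_1}$ is not a direct summand of the $\mathcal H$-module $\mathcal C$.*

### Previous results

Over $\mathbb C$, the Iwahori universal module is flat (Borel [Bo]). In characteristic $p$, for $\mathrm{GL}_2(F)/\varpi^{\mathbb Z}$, the Iwahori module is projective, and the pro-$p$ module is flat exactly when $q=p$ (Ollivier [O]). For spherical Hecke algebras there are positive results of Bellaïche–Otwinowska [BO] and Große-Klönne [GK].

The finite-group part of [OS11] was developed and published in [OS15], and is not affected by this note. Another version of [OS11], on the first author's web page, asserts projectivity for $G/\varpi^{\mathbb Z}$. Theorem A refutes that version too. I know of no earlier correction.

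The only earlier proof I know of the true half ($\mathcal C$ is not flat when $q=p>2$) is that of [OS11]. Kozioł [K, §4] transferred the result to $\mathrm{SL}_3$. That proof uses the Cabanes–Enguehard equivalence, the composition factors of principal series of $\mathrm{GL}_3(\mathbb F_p)$, and the Schneider–Stuhler resolution. None of these is needed here.

The splitting in Proposition C is hypothesis **(sur)** of Ollivier–Schneider [OSch18], who proved it in semisimple rank one. Jones [J] states it as a conjecture and studies it for $\mathrm{SL}_3$.

Sections 2 and 3 contain the whole proof of Theorem A. No result of [OS11] is used in this note.

## 2. Points, lines and planes

Let $V_i\subset F^3$ be the span of the first $i$ standard basis vectors. For a lattice $L\subset F^3$, the $i$-th coordinates of the vectors of $L\cap V_i$ form a fractional ideal $\varpi^{-a_i(L)}\mathcal O$. Put
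$$a(L)=(a_1(L),a_2(L),a_3(L)),\qquad \deg L=\textstyle\sum_i a_i(L).$$
(The map $a$ is the usual retraction of the building from a chamber at infinity.) If $L\subset L'$, then $a(L)\le a(L')$ coordinatewise, and $L'/L$ has length $\deg L'-\deg L$. The group $G^0=\{\gamma\in G:\det\gamma\in\mathcal O^\times\}$ preserves degrees.

We use the following terminology.

- A *point* is a lattice of degree $0$.
- A *plane* is a lattice of degree $\pm1$. The letter $A$ always denotes a plane of degree $-1$, and $B$ one of degree $+1$.
- A *line* is a pair $(A,B)$ with $\varpi B\subset A\subset B$. It *lies in* the two planes $A$ and $B$. Its points are the $q+1$ points $x$ with $A\subset x\subset B$.
- A point $x$ *lies in* $A$ if $A\subset x$, and in $B$ if $x\subset B$.

The points and lines in a given plane correspond to the proper nonzero subspaces of $\varpi^{-1}A/A$, or of $B/\varpi B$. So they form a projective plane of order $q$. Two distinct points $x,x'$ lie on at most one line, namely $(x\cap x',\,x+x')$. Hence a plane containing two points of a line contains that line.

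A *chain* is a finite $R$-linear combination of lines. For a line $m$ put
$$\partial m=\sum_{x\text{ on }m}x\ \in R[\text{points}],$$
and extend linearly. A *cycle* is a chain $z$ with $\partial z=0$. It is *planar* if all its lines lie in a single plane.

### The Hecke algebra

A *chamber* is a triple $(A,x,B)$ with $x$ a point on the line $(A,B)$. These are the chambers of the Bruhat–Tits building, and they form the $G^0$-set $G^0/I$. Put $C=R[\text{chambers}]$ and $H=\operatorname{End}_{G^0}C$. Let $T_0$, $T_1$, $T_2$ send a chamber to the sum of the $q$ other chambers that differ from it only in $x$, only in $A$, only in $B$, respectively.

Let $W=\langle s_0,s_1,s_2\rangle$ be the Coxeter group of type $\tilde A_2$, with length function $|\cdot|$. By Iwahori–Matsumoto [IM], and since $q=0$ in $R$, the algebra $H$ is presented by
$$T_i^2=-T_i,\qquad T_iT_jT_i=T_jT_iT_j\quad(i\ne j).$$
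The products $T_w$ along reduced words for $w\in W$ form a basis of $H$. Put
$$e_0=1+T_0,\qquad E=\sum_{u\in\langle s_1,s_2\rangle}T_u .$$
Then $e_0^2=e_0$, $e_0T_0=0$ and $ET_1=ET_2=0$.

Identify each line and each point with the sum of the chambers containing it. Then $e_0$ sends a chamber to its line, and $E$ sends a chamber to its point. Therefore
$$e_0C\text{ is the space of chains, and }\partial\text{ is the restriction of }E\text{ to it.}\tag{1}$$

### Reduction to $C$

*To prove Theorem A it suffices to show that $C$ is not flat over $H$.* This reduction is standard; compare [K, §4].

Averaging over $I/I_1$, a group of order prime to $p$, is a central idempotent of $\mathcal H$. It cuts out $\mathcal H'$ from $\mathcal H$ and $\mathcal C'$ from $\mathcal C$. So if $\mathcal C$ is flat, then $\mathcal C'$ is flat.

Next, let $\omega$ be the usual element of $G$ that normalizes $I$ and satisfies $\omega^3=\varpi$. Let $T_\omega(\gamma I)=\gamma\omega I$. Then
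$$\mathcal H'=\bigoplus_{n\in\mathbb Z}T_\omega^nH=\bigoplus_{n\in\mathbb Z}HT_\omega^n,\qquad \mathcal C'=\bigoplus_{n\in\mathbb Z}T_\omega^nC=\mathcal H'\otimes_HC,\tag{2}$$
and every summand is $H$-stable. Thus $\mathcal H'$ is free over $H$. If $\mathcal C'$ is flat over $\mathcal H'$, it is therefore flat over $H$, and so is its summand $C$.

For $G/\varpi^{\mathbb Z}$, let $n$ run over $\mathbb Z/3$ in (2). For $\mathrm{SL}_3(F)$, the pair $(\mathcal C',\mathcal H')$ is $(C,H)$ itself.

## 3. Proof of Theorem A

We show that flatness would make every cycle a sum of planar cycles. We then construct a cycle $z$, and a linear form that kills all planar cycles but does not kill $z$.

### Step 1. If $C$ is flat, every cycle is a sum of planar cycles

Let $\mathfrak n=\{h\in H:Ee_0h=0\}$. We first prove that
$$e_0\mathfrak n\subset e_0T_1T_0H+e_0T_2T_0H.\tag{3}$$

Let $W'$ be the set of $v\in W$ having neither $s_1$ nor $s_2$ as a left descent. For $v\notin W'$ we have $ET_v=0$. For $v\in W'$ the elements $ET_v=\sum_uT_{uv}$ are linearly independent.

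Let $h\in\mathfrak n$. Since $e_0T_0=0$, we can write $e_0h=\sum\mu_we_0T_w$, summed over the $w$ with $|s_0w|>|w|$. Then
$$0=Ee_0h=\sum\mu_w\,(ET_w+ET_{s_0w}).$$
The pairs $\{w,s_0w\}$ are disjoint, so $\mu_w\neq0$ forces $s_0w\notin W'$. In that case $s_0w$ has two left descents, $s_0$ and some $s_i$ with $i\in\{1,2\}$. It therefore has a reduced word beginning with $s_0s_is_0$. Hence $T_w\in T_iT_0H$, which proves (3).

Now suppose that $C$ is flat. Tensor the exact sequence of right modules $\mathfrak n\to H\xrightarrow{Ee_0\cdot}H$ with $C$. This shows that the kernel of $Ee_0$ on $C$ is $\mathfrak nC$. By (1) and (3), every cycle $z=e_0z$ is then a linear combination of chains $e_0T_iT_0c$, where $i\in\{1,2\}$ and $c$ is a chamber.

Such a chain lies in a single plane, because $T_0$ and $T_i$ both leave one of the two planes of $c$ unchanged. It is a cycle, because
$$Ee_0T_iT_0=ET_iT_0+ET_iT_0T_i=0 .$$

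### Step 2. A cycle

Let $o$ be the point $\mathcal O^3$. In each plane $P$ through $o$, choose a line $m_P$ that misses $o$. Put
$$y=\sum_{B\text{ through }o}m_B-\sum_{A\text{ through }o}m_A .$$
The line $m_P$ meets each line $\ell$ of $P$ through $o$ in one point $x_{\ell,P}\ne o$, and it has no other points. Hence
$$\partial y=\sum_{\ell=(A,B)\text{ through }o}(x_{\ell,B}-x_{\ell,A}).\tag{4}$$

Let $N(\xi_1,\xi_2,\xi_3)=(\varpi\xi_3,0,0)$, and put $\nu(u)=1+uN\in G^0$ for $u\in\mathcal O$. For a line $\ell=(A,B)$ through $o$ we have $NB\subset o$ and $No\subset A$. So $\nu(u)$ fixes $o$, and fixes every line and every plane through $o$.

The $q$ points of $\ell\setminus\{o\}$ are the complements of $o/A$ in $B/A$. They form a torsor under $\operatorname{Hom}_k(B/o,o/A)\cong k$, and $\nu(u)$ translates them by the map induced by $uN$. Thus $k$ acts on $\ell\setminus\{o\}$, either trivially or simply transitively.

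Choose an additive map $\tau:k\to\mathbb F_p\subset R$ with $\tau(1)=1$, and a lift $\tilde u\in\mathcal O$ of each $u\in k$. Put
$$\theta=\sum_{u\in k}\tau(u)\,\nu(\tilde u)\in R[G^0].$$
For any line $\ell$ through $o$ and any $x,x'\in\ell\setminus\{o\}$, we claim that
$$\theta(x-x')\in R\cdot(\partial\ell-o).\tag{5}$$

- If the action is simply transitive, write $x'=\nu(\tilde v)x$. Then $\theta(x-x')=\sum_u(\tau(u)-\tau(u-v))\,\nu(\tilde u)x=\tau(v)(\partial\ell-o)$.
- If the action is trivial, then $\theta(x-x')=\tau(\sum_{u\in k}u)\,(x-x')$. This is zero when $q>2$. When $q=2$, the difference $x-x'$ is itself $0$ or $\partial\ell-o$.

By (4) and (5), there are scalars $b_\ell$ and $\varepsilon$ such that the chain
$$z_o=\theta y-\sum_{\ell\text{ through }o}b_\ell\,\ell\qquad\text{satisfies}\qquad\partial z_o=\varepsilon\,o .$$

Consider the following line through $o$:
$$\ell_0=(\mathcal O\oplus\mathcal O\oplus\varpi\mathcal O,\ \ \varpi^{-1}\mathcal O\oplus\mathcal O\oplus\mathcal O).$$
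For each point $x$ on $\ell_0$ choose $\gamma_x\in G^0$ with $\gamma_xo=x$, taking $\gamma_o=1$. Then
$$z=\sum_{x\text{ on }\ell_0}\gamma_xz_o-\varepsilon\,\ell_0$$
is a cycle. Every line occurring in $\gamma_xz_o$ lies in a plane through $x$.

### Step 3. The cycle $z$ is not a sum of planar cycles

Say that a point $x$ has *level* $n$ if $a(x)=(-n,0,n)$. Points not of this form have no level. Say that a line $(A,B)$ is *axial of level $n$* if
$$a(A)=(-n,0,n-1),\qquad a(B)=(1-n,0,n).$$
We need two facts.

**(a)** *An axial line of level $n$ has one point of level $n-1$, called its foot, and $q$ points of level $n$.*

Indeed, a point $x$ on it satisfies $a(A)\le a(x)\le a(B)$, so it has level $n-1$ or $n$. The level is $n-1$ exactly when $x\supset B\cap V_1$, that is, when $x=A+(B\cap V_1)$.

**(b)** *A point $x$ of level $n$ lies on at most one axial line of level $n$.*

Indeed, for such a line $A\cap V_2=x\cap V_2$ and $B\cap V_1=\varpi^{-1}(x\cap V_1)$. Comparing indices gives $A=\varpi x+(x\cap V_2)$ and $B=x+\varpi^{-1}(x\cap V_1)$.

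The line $\ell_0$ is axial of level $0$. The line
$$\ell_1=(A_1,B_1)=(\varpi\mathcal O\oplus\mathcal O\oplus\mathcal O,\ \ \mathcal O\oplus\mathcal O\oplus\varpi^{-1}\mathcal O)$$
is axial of level $1$, with foot $o$. Since $NB_1\not\subset A_1$, the group $k$ acts simply transitively on $\ell_1\setminus\{o\}$. Put $x_0=x_{\ell_1,B_1}$ and $x_1=\nu(1)x_0$.

**A function on points.** Define $g:\{\text{points}\}\to R$ as follows.

- Put $g(x_1)=1$ and $g(x_0)=-1$.
- Put $g=0$ at all other points of level $\le1$, and at all points with no level.
- For $n=2,3,\dots$ in turn, choose one point of level $n$ on each axial line of level $n$, and give it the value $-g(\text{foot of that line})$. Give all other points of level $n$ the value $0$.

Extend $g$ linearly. By (a) and (b), $g$ is well defined and
$$g(\partial m)=0\quad\text{for every axial line }m.\tag{6}$$
It has one more property.

**(c)** *Suppose that $g(x)\neq0$, and that $x$ is coplanar with a point $x'$ of level $\le0$. Then $x\in\{x_0,x_1\}$ and $x'=o$.*

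Indeed, $x$ has level $\geq1$, and $x,x'$ lie on a line $(A,B)$. Both $a(x)-a(A)$ and $a(x')-a(A)$ are standard basis vectors. This forces $x$ to have level $1$, $x'$ to have level $0$, and the line to be axial of level $1$. So $x\in\{x_0,x_1\}$. By (b) the line is $\ell_1$, and $x'$ is its foot $o$.

**A linear form on chains.** Divide the planes into two sides by putting
$$\sigma(A)=\begin{cases}1&\text{if }a_2(A)<0,\\0&\text{otherwise,}\end{cases}\qquad \sigma(B)=\begin{cases}1&\text{if }a_2(B)\le0,\\0&\text{otherwise.}\end{cases}$$
For a line $m=(A,B)$ we have $a_2(B)-a_2(A)\in\{0,1\}$. So $\sigma(A)\ne\sigma(B)$ only when $a_2(A)=a_2(B)=0$, and then $m$ is axial. By (6), we may therefore define a linear form $\psi$ on chains by
$$\psi(m)=\sigma(A)\,g(\partial m)=\sigma(B)\,g(\partial m).$$
For a chain $\zeta$ lying in a plane $P$, this gives
$$\psi(\zeta)=\sigma(P)\,g(\partial\zeta).\tag{7}$$
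In particular, **$\psi$ vanishes on every planar cycle.**

**The value of $\psi$ on $z$.** We go through the terms of $z$.

- By (6), $\psi(\ell_0)=0$.
- A point $x\ne o$ on $\ell_0$ has level $\le0$. By (c), $g$ vanishes on every plane through $x$. So $\psi(\gamma_xz_o)=0$.
- A line $\ell$ through $o$ contains both or neither of $x_0,x_1$. By (c), $\psi(\ell)=0$.
- The only planes through $o$ that contain $x_0$ or $x_1$ are $A_1$ and $B_1$, and $\sigma(A_1)=0$. By (c) and (7), $\psi(\theta m_P)=0$ for $P\neq B_1$.

Only $\theta m_{B_1}$ remains. We have $\sigma(B_1)=1$, and by (c) only the part of $\theta\,\partial m_{B_1}$ on $\ell_1$ contributes. Therefore
$$\psi(z)=g(\theta\,\partial m_{B_1})=g(\theta x_0)=\tau(1)-\tau(0)=1 .$$
So $z$ is not a sum of planar cycles. By Step 1, $C$ is not flat over $H$. This proves Theorem A. ∎

## 4. Two examples, and proof of Proposition C

The lines $m_P$ can be written down. A primitive vector $v\in o$ and a primitive linear form $\lambda$ on $o$ give planes through $o$:
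$$B_v=o+\mathcal O\varpi^{-1}v,\qquad A_\lambda=\{\xi\in o:\lambda(\xi)\in\varpi\mathcal O\}.$$
These contain the following lines, which miss $o$:
$$m_v=(\varpi o+\mathcal O\varpi^{-1}v,\ B_v),\qquad m_\lambda=\bigl(A_\lambda,\ \{\xi\in\varpi^{-1}o:\lambda(\xi)\in\varpi\mathcal O\}\bigr).$$
The pair $\ell=(A_\lambda,B_v)$ is a line exactly when $\lambda(v)\in\varpi\mathcal O$. Then $m_v$ meets $\ell$ in the point $A_\lambda+\mathcal O\varpi^{-1}v$. This point lies on $m_\lambda$ exactly when $\lambda(v)\in\varpi^2\mathcal O$, which is therefore the condition for the $\ell$-term of (4) to vanish.

**The field $k((\varpi))$.** Choose all $v$ and $\lambda$ with coordinates in $k$. Every term of (4) vanishes, so $y$ is already a cycle, and $\psi(y)=g(x_0)=-1$. For $\mathbb F_2((\varpi))$ this counterexample consists of 14 lines, which cover 21 points twice each.

**The field $\mathbb Q_2$.** Choose all $v$ and $\lambda$ with coordinates in $\{0,1\}$. The nonzero terms of (4) come from the pairs with $\lambda(v)=2$, and each equals $\partial\ell-o$. There are nine such pairs: three choices of the two coordinates where $v$ and $\lambda$ both equal $1$, and three choices for their remaining entries. Adding these nine lines to $y$ gives a chain $\zeta$ with $\partial\zeta=o$.

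*Proof of Proposition C.* Here $I=I_1$. Let $c$ be the chamber fixed by $I$, so that $\mathcal C^{I_1}=\mathcal Hc$. By (1), the equation $\partial\zeta=o$ says that $Ee_0\zeta=Ec$.

A splitting would give an $\mathcal H$-linear map $\mathcal C\to\mathcal H$ with $c\mapsto1$. Then $E\in Ee_0\mathcal H$, and so $E\in Ee_0H$ by (2). But the character $T_0\mapsto-1$, $T_1\mapsto0$, $T_2\mapsto0$ of $H$ sends $E$ to $1$ and $e_0$ to $0$. This is a contradiction. ∎

This parity count is in the spirit of Tits's study of spheres of radius 2 [T], which distinguishes the buildings of $\mathbb Q_2$ and $\mathbb F_2((\varpi))$.

## 5. The error in the original proof

The error is at the end of §7.1 of the arXiv version of [OS11]. We use the notation of that section. Let $K=\mathrm{GL}_3(\mathcal O)$, and let $\mathsf C\subset\mathcal C$ be the space of functions supported on $K$.

It is asserted there that the Schneider–Stuhler differential $\partial_1$ maps $\operatorname{ind}_{\mathscr PZ}^{G}\mathsf C^{\mathrm N}$ into $\operatorname{ind}_{KZ}^{G}\mathsf C$. This would make $\partial_1$ a scalar extension from the finite Hecke algebra. The self-injectivity of that algebra is then used in §7.2 to split off the image of $\partial_1$.

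However, $\partial_1$ takes a function $f\in\mathsf C^{\mathrm N}$ attached to the edge $\{\sigma_0,\omega\sigma_0\}$ and places $\pm f$ at *both* endpoints. At $\omega\sigma_0$, the asserted target consists of functions supported on $K\omega^{-1}$, up to the centre. Since $f$ is supported on $K$, the inclusion fails for every $f\neq0$.

## 6. Proof of Theorem B

By (2) and Theorem A, it suffices to show that $C$ has projective dimension at most $1$ over $H$ when $q=p$. (The corresponding bound on flat dimension is implicit in [OS11, §7.2].)

For $J\subset\{0,1,2\}$, let $H_J$ be the subalgebra generated by the $T_j$ with $j\in J$. Put $Q_J=H\otimes_{H_J}C$. The natural maps, with simplicial signs, form a complex
$$0\to Q_\emptyset\xrightarrow{\,d\,}\bigoplus_{|J|=1}Q_J\to\bigoplus_{|J|=2}Q_J\to C\to0 .\tag{8}$$
This is the complex of Ollivier–Schneider [OSch14]. We prove that it is exact, that $d$ splits, and that each $Q_J$ with $|J|\le2$ is projective. Then
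$$0\to\operatorname{coker}d\to\bigoplus_{|J|=2}Q_J\to C\to0$$
is a projective resolution, as required.

**Exactness.** Put $\operatorname{Asc}(w)=\{j:|ws_j|>|w|\}$. This set is never empty, since $W$ is infinite. We have
$$Q_J=\bigoplus_{w:\ J\subset\operatorname{Asc}(w)}T_w\otimes C .$$
Filter (8) by $|w|$. If $J\not\subset\operatorname{Asc}(w)$, the image of $T_w\otimes C$ in $Q_J$ has filtration less than $|w|$. So the associated graded complex is a direct sum over $w$, whose $w$-term is $C$ tensored with the augmented cochain complex of the simplex on $\operatorname{Asc}(w)$. Each term is exact, so (8) is exact.

**The map $d$ splits.** A *$j$-panel* is the set of $q+1$ chambers occurring in $(1+T_j)c$, for some chamber $c$. We have $Q_{\{j\}}=\bigoplus_\pi H\otimes_{H_{\{j\}}}R[\pi]$, summed over the $j$-panels.

Fix a base chamber. Since $\operatorname{Asc}(w)$ is never empty, every chamber $c$ lies in a panel $\pi_c$ whose other chambers are all farther from the base. The panels $\pi_c$ are distinct. If $\pi_c$ is a $j$-panel, the map $H_{\{j\}}\to R[\pi_c]$, $h\mapsto hc$, is injective. It splits, because $H_{\{j\}}\cong R\times R$ is semisimple.

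We thus get an $H$-linear map from the $\pi_c$-summand to $H\otimes c\subset Q_\emptyset$ that sends $1\otimes c$ to $1\otimes c$. Let $r$ be the sum of these maps, extended by zero on the other panels. Then $rd(1\otimes c)$ equals $\pm1\otimes c$ plus terms involving only chambers closer to the base. So $rd$ is invertible, and $d$ splits.

**Projectivity.** For $|J|\le1$ the algebra $H_J$ is semisimple. Let $J=\{i,j\}$. As an $H_J$-module, $C$ is a direct sum of modules $M=R[\text{flags of }\Pi]$, where $\Pi$ is the link of a vertex, a projective plane of order $p$. It suffices to show that $M$ is projective. This finite statement appears in [OS11]; we prove it by the classical argument for the $p$-rank of such a plane.

The idempotents $e=1+T_i$ and $f=1+T_j$ send a flag to its point and to its line in $\Pi$, each viewed as a sum of flags. The elements $efe=fef$ and $(1-e)(1-f)(1-e)$ are orthogonal central idempotents, and each spans a one-dimensional ideal. Hence $H_J=R\times R\times D$, where in $D$
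$$efe=fef=0,\qquad 1=e(1-f)+f(1-e).$$
So the $D$-component $M'$ of $M$ is $X\oplus Y$, with $X=eM'$ and $Y=fM'$.

The element $efe$ sends every flag to the sum of all flags. Hence $X$ and $Y$ consist of the combinations of points, respectively lines, of $\Pi$ with coefficient sum zero. The maps $f:X\to Y$ and $e:Y\to X$ come by extension of scalars from the incidence maps $\tilde f,\tilde e$ between the corresponding groups of integer combinations.

The axioms of a projective plane give $\tilde e\tilde f=p$ and $\tilde f\tilde e=p$ on these groups. So $\tilde f\xi=p\eta$ implies $\xi=\tilde e\eta$, and symmetrically. It follows, over $\mathbb F_p$ and hence over $R$, that
$$\ker(f|_X)=eY,\qquad \ker(e|_Y)=fX .$$
Choose complements $X=X_0\oplus eY$ and $Y=Y_0\oplus fX$. Then $f:X_0\to fX$ and $e:Y_0\to eY$ are bijective. Since $De$ is spanned by $e,fe$, and $Df$ by $f,ef$, we obtain
$$M'=(X_0\oplus fX_0)\oplus(Y_0\oplus eY_0)\cong(De\otimes_RX_0)\oplus(Df\otimes_RY_0).$$
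So $M'$ is projective, and therefore so is $M$. ∎
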